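\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Dopt}{\mathfrak{D}^*}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sw}{\mathsf{w}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{On the Undecidability of the Capacity of Vector Linear Computation over a Noiseless Quantum Multiple Access Channel with Five Entangled Transmitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear computation over a quantum multiple access channel (LC-QMAC), $K$ transmitters with separate data streams and prior entanglement send qudits over noiseless links to a receiver, who must recover a given linear function of the data. Yao and Jafar found the optimal cost region for $K=3$, a polyhedron defined by ten rank inequalities, and left $K\ge4$ open. We show that no solution of this kind exists for $K\ge5$. Over every finite field, it is undecidable whether a given cost tuple with half-integer entries lies in the optimal cost region. The main step is a converse for arbitrary quantum schemes and any $K$: at a family of corner points of the known outer bound, whatever can be achieved at all can be achieved by precoded $N$-sum boxes. Its proof extracts the precoders from an unstructured scheme with the help of the polynomial Freiman--Ruzsa theorem. We then encode the word problem of a solvable group in the choice of precoders for five transmitters.
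\end{abstract}

\section{Introduction}
Entanglement among distributed transmitters can reduce what a central receiver must download in order to learn a function of their data. The effect was exploited in quantum private information retrieval \cite{SH}, abstracted as the $N$-sum box \cite{box}, and quantified exactly for sums in \cite{YJsum}. The LC-QMAC problem \cite{YJ} poses the question for all linear functions. Transmitter $k$, called Alice$_k$, holds a vector $W_k$ over a finite field. The receiver, Bob, wants $F=V_1W_1+\dots+V_KW_K$. The object of interest is the region $\Dopt$ of tuples $(\Delta_1,\dots,\Delta_K)$ such that $\Delta_k$ qudits per computation from Alice$_k$ suffice.

This model lacks the usual sources of difficulty in network information theory. It has one receiver, no noise, no intermediate nodes and no replicated data. With classical messages, Alice$_k$ must send $\rk V_k$ symbols, and this is the whole answer. With entanglement, Yao and Jafar \cite{YJ} determined $\Dopt$ for $K=3$ and asked about larger $K$. We prove that from $K=5$ on, no algorithm can determine it.

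\subsection{Background: Precoded $N$-sum Boxes}
The $N$-sum box computes linear functions that satisfy a self-orthogonality condition. Hu et al.\ \cite{Hu} extended it to arbitrary functions. Each Alice$_k$ uses an invertible precoder $P_k$ and sends $\frac12\rk V_k$ qudits per computation. The remaining failure of self-orthogonality is repaired by extra qudits, whose number is governed by the rank of
\begin{equation}\label{eq:Pi}
\sum_k V_kP_kV_k^\top .
\end{equation}
Meng and Ramamoorthy \cite{MR} gave further precoding schemes, and noted that minimizing this rank resembles the MinRank problem. The converse bounds of \cite{YJ} hold for every $K$, but they involve only the ranks of the matrices $[V_k]_{k\in\mathcal K}$, $\mathcal K\subseteq[K]$.

\subsection{Motivating Examples}
When $N$ instances are precoded together, each entry of $P_k$ becomes an $N\times N$ block. A rank condition on \eqref{eq:Pi} is then a system of equations in matrices of unbounded size.

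\subsubsection{Toy Example 1}
Let $F=(W_1+W_2,\ W_1+W_3)$. Then \eqref{eq:Pi} is
$\left[\begin{smallmatrix}P_1+P_2&P_1\\P_1&P_1+P_3\end{smallmatrix}\right]$. Its rank is at least $N$, with equality exactly when $P_1^{-1}+P_2^{-1}+P_3^{-1}=0$. Thus optimal precoders may have to satisfy nonlinear equations.

\subsubsection{Toy Example 2}
Let $F=(W_1+W_2+W_3,\ W_4+W_2+\Theta W_3)$ for a square matrix $\Theta$. If \eqref{eq:Pi} vanishes, then $\Theta P_3=P_3\Theta^\top$. When $\Theta$ is a Jordan block, $P_3$ must be a block Hankel matrix. Thus one unknown block can be forced to appear in many places.

\subsubsection{Toy Example 3}
Let Alice$_k$ hold vectors $(u_k,v_k)$, with $v_3$ absent, and let
\begin{equation}\label{eq:F}
F=\begin{bmatrix}u_1+u_2+u_3\\ u_4+G_4^0(u_2+\Theta u_3)\\ u_5+G_5^0(u_2+\Theta u_3)\\ v_4+v_1+v_2\\ v_5+v_1+v_2\end{bmatrix}.
\end{equation}
This function combines the two effects. For suitable $\Theta,G_4^0,G_5^0$, its precoders express the relations of any finitely presented group. Functions of this form will be our hard instances.

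\subsection{Overview of Contribution}
\subsubsection{Key Questions}
Can the solution for $K=3$ be extended to every $K$, perhaps with more inequalities and larger subspace decompositions? Hardness of the precoding problem does not answer this. A scheme may use any entangled state, any encoding channels and any measurement, and might avoid precoding altogether. Moreover, $\Dopt$ is a closure, so one must also control schemes that miss a given tuple by a small rate. Such schemes have an exponentially large factor of spare dimension.

\subsubsection{Summary of Results}
Theorem~\ref{thm:corner} removes both obstacles at a family of corner points of the outer bound of \cite{YJ}. For any $K$, such a point lies in $\Dopt$ if and only if precoded $N$-sum boxes approach it. Theorem~\ref{thm:main}, the main result, shows that deciding whether this happens is impossible for $K=5$, and hence for all $K\ge5$. It follows that weighted download costs are undecidable too, and that some optimal tuples are attained by no single scheme. The case $K=4$ remains open.

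Undecidability is known for classical network coding \cite{Li}, for approximate representations of matroids and entropy functions \cite{KY,Yashfe}, and for certain restricted zero-error capacities of noisy quantum channels \cite{BMZ}. We take from Slofstra \cite{Slofstra} and from K\"uhne and Yashfe \cite{KY} the idea of using a solvable group with undecidable word problem to handle approximate solutions. The passage from a self-dual Fourier spectrum to a linear map, in Lemma~\ref{lem:forms}, follows a pattern from low-degree testing \cite{Sam} and stabilizer testing \cite{AD,BDH}. In our setting no Pauli operators are given in advance, so the spectrum has to be built from the encoders themselves.

\medskip
\noindent\emph{Notation:} $[K]=\{1,\dots,K\}$. For $\mathcal K\subseteq[K]$, let $V_{\mathcal K}=[V_k]_{k\in\mathcal K}$ have column span $U_{\mathcal K}$ and rank $r_{\mathcal K}$. Put $s_{\mathcal K}=r_{[K]}-r_{[K]\setminus\mathcal K}$. Write $m_{\mathcal K}$ and $\Delta_{\mathcal K}$ for sums over $\mathcal K$. Averages $\E$ are uniform. The normalized trace is $\tau$, the normalized partial trace over $Q$ is $\tau_Q$, and $\|X\|_2^2=\tau(X^*X)$. The operator norm is $\|X\|$. Tensor factors equal to the identity are often omitted.

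\section{Problem Formulation}
We use the model of \cite{YJ}.

\subsection{LC-QMAC}
An instance consists of a finite field $\F_d$ and matrices $V_k\in\F_d^{m\times m_k}$ of full column rank, $k\in[K]$. Alice$_k$ has $W_k\in\F_d^{m_k}$ and Bob wants $F=\sum_kV_kW_k$. We allow $m_k=0$.

\subsection{Coding Schemes for LC-QMAC}
A scheme handles a batch of $L$ instances. The transmitters share a state on finite-dimensional systems $A_1\cdots A_K$, of any size. Alice$_k$ applies to $A_k$ a channel that depends on her $L$ inputs, and sends its output $Q_k$, of fixed dimension $\delta_k$. Bob measures $Q_1\cdots Q_K$. For all inputs, he must obtain the $L$ values of $F$ with probability one.

\subsection{Optimal Cost Region}
The cost tuple of a scheme is given by $\Delta_k=(\log_d\delta_k)/L$. The region $\Dopt$ is the closure of the set of cost tuples of all schemes.

Let $d=p^e$ with $p$ prime. If the $V_k$ have entries in $\F_p$, one instance over $\F_d$ amounts to $e$ instances over $\F_p$, so the two fields give the same region. We therefore work over $\F_p$. Logarithms are to base $p$, and $\chi(x)=\exp(2\pi ix/p)$.

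\section{Preliminaries}
\subsection{Known bounds}
By \cite[Theorems 1 and 2]{YJ}, every tuple in $\Dopt$ satisfies, for all $k$ and all $S\subseteq[K]$,
\begin{equation}\label{eq:outer}
2\Delta_k\ge m_k,\qquad 2\Delta_{[K]}\ge s_S+r_S+m_{[K]\setminus S}.
\end{equation}
When a fixed matrix such as $V_k$ multiplies a matrix with $N\times N$ blocks, it stands for $V_k\otimes I_N$.

\begin{lemma}[Precoded $N$-sum box \cite{Hu}]\label{lem:box}
Let $P_k$ be invertible of order $m_kN$, and let \eqref{eq:Pi} have rank at most $c$. Then there is a scheme of batch size $2N$ in which each Alice$_k$ sends $m_kN$ qudits and one chosen transmitter sends $c$ more.
\end{lemma}
\begin{proof}
Write \eqref{eq:Pi} as $-BC^\top$, where $B,C$ have $c$ columns. The matrices $M_x=[V_1P_1,\dots,V_KP_K,B]$ and $M_z=[V_1,\dots,V_K,C]$ satisfy $M_xM_z^\top=0$. Hence the Pauli $\mathsf Z$ operators indexed by the rows of $M_x$ commute with the $\mathsf X$ operators indexed by the rows of $M_z$. Share a joint eigenstate. Alice$_k$ applies $\mathsf X(P_k^{-1}w_k)\mathsf Z(w_k')$, where $w_k,w_k'$ are the two halves of her batch. The changes in the eigenvalues reveal $\sum V_kw_k$ and $\sum V_kw'_k$.
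\end{proof}

\subsection{Matrices up to small rank}\label{sec:rank}
We consider sequences of matrices with a fixed number of blocks and a varying block size $N$. We write $o(N)$ for a quantity whose ratio to $N$ tends to zero along the sequence, and $X\approx X'$ if $\rk(X-X')=o(N)$. This relation respects sums and products. A square matrix of corank $o(N)$ is $\approx$ an invertible one. We use three elementary facts.

\begin{enumerate}
\item[(F1)] Blocks may be chosen over a finite extension $\F_{p^e}$. An embedding $\F_{p^e}\to\F_p^{e\times e}$ multiplies $N$ and all ranks by $e$, and preserves sums, products and multiplication by fixed matrices over $\F_p$.
\item[(F2)] Let $A$ and $D$ be square. The least corank of $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ over all $D$ is the larger of the rank deficiencies of $[A\ B]$ and $\left[\begin{smallmatrix}A\\C\end{smallmatrix}\right]$. This is seen by reducing $A$ to $\diag(I,0)$. The minimum is attained wherever a certain nonzero polynomial in $D$ does not vanish. So two such minima can be attained by the same $D$ over a large enough extension.
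\item[(F3)] (Nullity theorem \cite{FM}.) Let $X$ be invertible. Let $G,G'$ have full row rank, and let the columns of $E,E'$ be bases of their kernels. Then $GXG'^\top$ and $E'^\top X^{-1}E$ have kernels of equal dimension. Indeed, both kernels are isomorphic to $\operatorname{im}G'^\top\cap X^{-1}\operatorname{im}E$.
\end{enumerate}

\subsection{Two results from other fields}
The first combines the Balog--Szemer\'edi--Gowers theorem \cite{TV} with the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite[Theorem 1.1]{GGMT}.

\begin{lemma}[\cite{TV,GGMT}]\label{lem:pfr}
For each prime $p$ there is a constant $C$ with the following property. Let $0<\alpha\le1/2$, and let $\mathcal A\subseteq\F_p^n$ contain at least $\alpha|\mathcal A|^3$ solutions of $x_1+x_2=x_3+x_4$. Then some coset of a subspace of size at most $|\mathcal A|$ contains at least $\alpha^C|\mathcal A|$ elements of $\mathcal A$.
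\end{lemma}

\begin{lemma}[Kharlampovich \cite{Kh}]\label{lem:kh}
There is a finitely presented solvable group $\mathcal G$ with undecidable word problem.
\end{lemma}

Solvable groups are amenable. So $\mathcal G$ has finite subsets $\mathcal F$ (F{\o}lner sets) with $|x\mathcal F\setminus\mathcal F|=o(|\mathcal F|)$ for every $x\in\mathcal G$.

\section{Results}
\subsection{Optimality of the $N$-sum box at a corner point}
Call a pair of transmitters $S=\{a,b\}$ \emph{admissible} if $r_S=m_a+m_b$ and $s_{\{a\}}=s_{\{b\}}=0$. Put $T=[K]\setminus S$ and $t=s_S$, and define
\begin{equation}\label{eq:corner}
\Delta^\circ_a=\frac{m_a+t}{2},\qquad \Delta^\circ_k=\frac{m_k}{2}\quad(k\ne a).
\end{equation}
This tuple meets the second bound in \eqref{eq:outer} with equality, and the first for all $k\neq a$.

Let the columns of $\bar V=V_aG_a+V_bG_b$ be a basis of $U_S\cap U_T$. This space has dimension $\bar m=m_S-t$. Since $s_{\{a\}}=s_{\{b\}}=0$, the matrices $G_a,G_b$ have full row rank. Their kernels meet only in $0$. Let the columns of $E_a,E_b$ be bases of these kernels.

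\begin{theorem}[Optimality at the corner]\label{thm:corner}
For any LC-QMAC over $\F_p$ with an admissible pair, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Delta^\circ\in\Dopt$.
\item[(ii)] There is a sequence of invertible $P_1,\dots,P_K$ with $\rk\sum_{k\in[K]}V_kP_kV_k^\top\le tN+o(N)$.
\item[(iii)] There is a sequence of invertible $P_k$, $k\in T$, and invertible $\Omega$ of order $\bar mN$, with
\[
\sum_{k\in T}V_kP_kV_k^\top\approx\bar V\Omega^{-1}\bar V^\top,\qquad E_a^\top\Omega E_b\approx0,\qquad E_b^\top\Omega E_a\approx0 .
\]
\end{enumerate}
\end{theorem}

Section~\ref{sec:converse} proves (i)$\Rightarrow$(iii), and Section~\ref{sec:ach} proves (iii)$\Rightarrow$(ii)$\Rightarrow$(i).

\subsection{Undecidability for $K\ge5$}
\begin{theorem}[Main result]\label{thm:main}
Fix any finite field $\F_d$ and any $K\ge5$. No algorithm decides, given $V_1,\dots,V_K$ and $\Delta\in(\frac12\mathbb Z)^K$, whether $\Delta\in\Dopt$. For $K=5$ this holds already for functions of the form \eqref{eq:F}, with $a=4$, $b=5$ and $\Delta=\Delta^\circ$.
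\end{theorem}

In particular, no procedure can turn $V_1,\dots,V_5$ into a finite list of rational linear or polynomial inequalities describing $\Dopt$, as \cite{YJ} does for three transmitters.

\begin{corollary}[Weighted cost]\label{cor:weight}
Fix $\F_d$ and positive rational weights $\lambda_1,\dots,\lambda_5$ whose minimum occurs only once. It is undecidable whether $\min_{\Delta\in\Dopt}\sum_k\lambda_k\Delta_k$ equals a given rational number.
\end{corollary}

\begin{corollary}[The closure is needed]\label{cor:closure}
Over every finite field there is a five-transmitter function for which $\Delta^\circ\in\Dopt$, although no scheme has cost tuple $\Delta^\circ$.
\end{corollary}

These three statements are proved in Section~\ref{sec:undec}.

\section{Proof of Theorem \ref{thm:corner}: Converse}\label{sec:converse}
Near $\Delta^\circ$, the Choi operators of each encoder almost form a measurement. For an $N$-sum box this is a Bell measurement, and the commutators of its Fourier transforms are the phases of a bilinear form, which determines the precoder. We show that the corresponding commutators of an arbitrary scheme correlate with bilinear forms, and then bound the ranks of those forms.

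\subsection{Orthogonality and an entropy bound}
Fix $\epsilon>0$ and a scheme of batch size $L$ with $\Delta_k\le\Delta_k^\circ+\epsilon$ for all $k$. Every pure component of the shared state gives a correct scheme, so assume that the state is a vector $\psi$. Write the encoders as isometries $J_k^w:A_k\to Q_k\otimes D_k$, where $D_k$ is discarded. Received states with different values of $F$ have orthogonal supports, so Bob may use a projective measurement $\{\Lambda_f\}$.

Run $n$ independent copies of the scheme, with $n$ large. This is a correct scheme of batch size $N=nL$, and all symbols now refer to it. Put $\kappa=p^{\epsilon N}\ge2$. We write $x\lesssim x'$ if $x\le\kappa^Cx'$. Here, and in $O(\epsilon N)$, the constants depend only on $p$ and $K$.

The \emph{groups} are $S$ and the singletons in $T$. Let $j$ be a group, or one of $a,b$. We write $A_j,Q_j,D_j,J_j^w,\delta_j$ for the products over its members, and $\cW_j=\F_p^{m_jN}$ for its inputs. Let $\sigma_j$ be the marginal of $\psi$ on $A_j$, and let $\bar A_j$ be the remaining shared systems. The cost bounds give
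\begin{equation}\label{eq:dims}
\delta_j^2\lesssim|\cW_j|\ \text{ if $j$ does not contain $a$},\qquad
\delta_j^2\lesssim p^{tN}|\cW_j|\ \text{ if it does}.
\end{equation}
Write $J_j^w=\sum_i|i\rangle\otimes J_{j,i}^w$ and $\check J_j^w=\sum_i\langle i|\otimes J^w_{j,i}$. The Choi operator $C_j(w)=\delta_j\check J_j^{w*}\check J_j^w$ acts on $Q_jA_j$ and satisfies
\begin{equation}\label{eq:choi}
\tau_{Q_j}[O^\top C_j(w)]=J_j^{w*}OJ_j^w,\qquad\tau_{Q_j}C_j(w)=I,\qquad0\le C_j(w)\le\delta_j^2I
\end{equation}
for operators $O$ on $Q_j$. Since $V_j$ is injective, Bob can decode $w\in\cW_j$ when the other inputs are fixed. So the encoded states on $Q_j\bar A_j$ have orthogonal supports for different $w$. Equivalently,
\begin{equation}\label{eq:orth}
\check J_j^w\sigma_j\check J_j^{w'*}=\tr_{Q_j}(J_j^w\sigma_jJ_j^{w'*})=0\qquad(w\ne w').
\end{equation}
Take the inputs uniform and independent, and put $h_j=H(Q_j\mid\bar A_j)$.

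\begin{lemma}\label{lem:entropy}
For every group $j$, $h_j\ge\log\delta_j-O(\epsilon N)$.
\end{lemma}
\begin{proof}
Orthogonality gives $H(Q_j\bar A_j)=m_jN+H(Q_j\bar A_j\mid W_j)$. By the Araki--Lieb inequality,
\begin{equation}\label{eq:AL}
h_j\ge m_jN-H(Q_j\mid W_j).
\end{equation}
With \eqref{eq:dims} this settles the singletons. For $S$, Holevo's bound gives
\begin{align*}
tN=I(W_S;F)&\le I(W_S;Q_S)+I(W_S;Q_T\mid Q_S)\\
&\le\log\delta_S-H(Q_S\mid W_S)+\sum_{k\in T}(\log\delta_k-h_k).
\end{align*}
In the last step we expanded $H(Q_T\mid Q_SW_S)$ by the chain rule. The term for $k$ is at least $h_k$ by data processing, since its conditioning systems can be produced from $\bar A_k$. The last sum is $O(\epsilon N)$. Inserting this in \eqref{eq:AL} gives $h_S\ge(m_S+t)N-\log\delta_S-O(\epsilon N)$, and \eqref{eq:dims} finishes the proof.
\end{proof}

\subsection{From encoders to measurements}
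A \emph{sub-POVM} is a family of positive semidefinite operators with sum at most $I$. Let $Y=\F_p^{mN}$ and $Q=Q_1\cdots Q_K$. Given sub-POVMs $(M_j(w))_{w\in\cW_j}$ for the groups, define for $y\in Y$
\begin{gather*}
\hat M_j(y)=\sum_w\chi(y^\top V_jw)M_j(w),\qquad\hat M(y)=\bigotimes_j\hat M_j(y),\\
Z(y)=\sum_f\chi(y^\top f)\Lambda_f^\top,\qquad g(y)=\tau_Q[Z(y)^*\hat M(y)].
\end{gather*}
The operator $Z(y)$ is unitary, and the others are contractions.

\begin{lemma}\label{lem:meas}
Each group $j$ has a projector $\Xi_j$ on $A_j$, with range $A_j'$, and a sub-POVM $M_j$ on $Q_jA_j'$, such that
\begin{gather}
M_j(w)\le\Xi_jC_j(w)\Xi_j/|\cW_j|,\label{eq:sub}\\
\kappa^{-2}\,\Xi_j\sigma_j\Xi_j\le\Xi_j/\dim A_j'\le2\kappa^2\sigma_j,\label{eq:flat}
\end{gather}
and $\E_y\langle\xi|g(y)|\xi\rangle\gtrsim1$ for $\xi=(\bigotimes_j\Xi_j)\psi$.
\end{lemma}
\begin{proof}
Drop the index $j$. Let $\Xi$ project onto the eigenvalues of $\sigma$ within a factor $\kappa$ of $p^{-H(\sigma)}$. Since $\sigma$ is an $n$th tensor power, $\tr\Xi\sigma\to1$ as $n\to\infty$, and \eqref{eq:flat} follows.

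Let $\mathsf J=|\cW|^{-1/2}\sum_w|w\rangle\otimes\check J^w$. By \eqref{eq:orth}, the state $\gamma=\mathsf J\sigma\mathsf J^*$ is block diagonal in $w$. Its blocks are the states of the discarded system, which purifies $Q\bar A$. Hence $H(\gamma)=m_jN+H(Q\bar A\mid W)=H(\sigma)+h$. Let $\Gamma=\bigoplus_w\Gamma^w$ project onto the eigenvalues of $\gamma$ that are at most $\kappa p^{-H(\gamma)}$. Again $\tr\Gamma\gamma\to1$.

Let $\tilde C(w)$ be the Choi operator of $\Gamma^wJ^w\Xi$. Then $\tilde C(w)\le\Xi C(w)\Xi$. Since $\Xi\le\kappa p^{H(\sigma)}\sigma$,
\[
\|\E_w\tilde C(w)\|=\delta\,\|\Gamma\mathsf J\Xi\mathsf J^*\Gamma\|\le\delta\kappa p^{H(\sigma)}\|\Gamma\gamma\Gamma\|\le\kappa^2\delta p^{-h}.
\]
By Lemma~\ref{lem:entropy} this is at most some $\kappa_0$ with $1\le\kappa_0\lesssim1$, the same for all groups. Put $M(w)=\tilde C(w)/(\kappa_0|\cW|)$.

Replacing every $J_j^w$ by $\Gamma_j^wJ_j^w\Xi_j$ changes the final vector by an amount that tends to zero in mean square over the inputs. So the average success probability stays above $1/2$. By the first identity in \eqref{eq:choi} and Fourier inversion, this probability equals $\kappa_0^{K-1}\E_y\langle\xi|g(y)|\xi\rangle$.
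\end{proof}

From now on the traces $\tau$ are taken on the spaces $A_j'$, whose product is $A'$. The next lemma removes the shared state from the estimate.

\begin{lemma}\label{lem:g}
$\E_y\|g(y)\|_2^2\gtrsim1$.
\end{lemma}
\begin{proof}
Fix $y$. Take operator Schmidt decompositions $\hat M_j(y)=\sum_iO_{j,i}\otimes K_{j,i}$. Here the $O_{j,i}$ form an orthonormal basis of the operators on $Q_j$, and the $K_{j,i}$ are orthogonal, with $\|K_{j,i}\|_2^2=\nu_{j,i}$. Since $\hat M_j(y)$ is a contraction, $\sum_iK_{j,i}^*K_{j,i}\le I$. For $\mathbf i=(i_j)_j$ put
\[
z_{\mathbf i}=\tau\Big[Z(y)^*\bigotimes_jO_{j,i_j}\Big],\qquad x_{\mathbf i}=\langle\xi|\bigotimes_jK_{j,i_j}|\xi\rangle .
\]
Then $\sum|z_{\mathbf i}|^2=1$ and $\sum|x_{\mathbf i}|^2\le1$. Also
\[
\langle\xi|g(y)|\xi\rangle=\sum_{\mathbf i}z_{\mathbf i}x_{\mathbf i},\qquad\|g(y)\|_2^2=\sum_{\mathbf i}|z_{\mathbf i}|^2\prod_j\nu_{j,i_j}.
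\]
Fix $\nu>0$ and a group $j$. By \eqref{eq:flat}, $\|X^*\xi\|\le\kappa\|X\|_2$ for every $X$ on $A_j'$. Hence for every vector $v$,
\[
\sum_{i:\,\nu_{j,i}\le\nu}|\langle K_{j,i}^*\xi,v\rangle|^2\le\kappa^2\nu\|v\|^2 .
\]
Take $v=\bigotimes_{j'\neq j}K_{j',i_{j'}}\xi$ and sum over the other indices. This shows that $\sum|x_{\mathbf i}|^2\le\kappa^2\nu$, the sum being over $\mathbf i$ with $\nu_{j,i_j}\le\nu$. Now split $\sum z_{\mathbf i}x_{\mathbf i}$ according to whether some $\nu_{j,i_j}\le\nu$. By Cauchy--Schwarz,
\[
|\langle\xi|g(y)|\xi\rangle|\le\kappa\sqrt{K\nu}+\nu^{-(K-1)/2}\|g(y)\|_2 .
\]
Average over $y$, choose $\nu=\kappa^{-C}$ with $C$ large, and use Lemma~\ref{lem:meas}.
\end{proof}

\subsection{Commutator kernels}
Let $q$ be a positive semidefinite Hermitian form on the operators on a space $Q$, and write $q(O)=q(O,O)$. We extend it to operators $X=\sum_iO_i\otimes K_i$ on $QA$, with orthonormal $K_i$, by $q(X)=\sum_iq(O_i)$. If $\{B_l\}$ is an orthonormal basis that diagonalizes $q$, and $\|K\|_2\le1$, then
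\begin{equation}\label{eq:q}
q(X)=\sum_lq(B_l)\|\tau_Q(B_l^*X)\|_2^2,\qquad q(\tau_A[XK^*])\le q(X).
\end{equation}

Let $M_j^\sharp$ be a copy of $M_j$ acting on the \emph{same} $Q_j$ and on a \emph{fresh} copy of $A_j'$. Define
\begin{equation}\label{eq:beta}
\beta_j(y,y')=\tau\big[\hat M_j(y)^*\,\hat M_j^\sharp(y')\,\hat M_j(y)\,\hat M_j^\sharp(y')^*\big].
\end{equation}
Then $|\beta_j|\le1$. Cyclicity of the trace gives $\beta_j(y,y')=\beta_j(y',-y)$. For $c\in Y$, define the positive semidefinite form
\[
q_{j,c}(O)=\sum_{w,w':\,V_j(w-w')=c}\tau[O^*M_j^\sharp(w)\,O\,M_j^\sharp(w')],
\]
and put $\mu_j(y,c)=q_{j,c}(\hat M_j(y))\ge0$. Expanding \eqref{eq:beta} gives
\begin{equation}\label{eq:pd}
\beta_j(y,y')=\sum_c\chi(y'^\top c)\mu_j(y,c)=\sum_c\chi(-y^\top c)\mu_j(y',c),\qquad\sum_c\mu_j(y,c)\le1 .
\end{equation}
Thus $\beta_j$ has nonnegative Fourier coefficients in each variable separately.

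\begin{lemma}\label{lem:comm}
$\E_{y,y'}\prod_j\beta_j(y,y')\gtrsim1$.
\end{lemma}
\begin{proof}
The product $\beta=\prod_j\beta_j$ is the kernel \eqref{eq:beta} of the product sub-POVM $M=\bigotimes_jM_j$. Let $q$ be its form for $c=0$. Then
\[
\E_{y'}\beta(y,y')=q(\hat M(y)),\qquad q(O)=\E_{y'}\tau[O^*\hat M^\sharp(y')O\hat M^\sharp(y')^*].
\]
Put $X(y)=\tau_{A'}[\hat M(y)g(y)^*]$, an operator on $Q$. The Fourier coefficients of $g(y)^*$ are sums of positive semidefinite operators $\tau_Q[M(w)\Lambda_f^\top]$. Therefore $X(y)=\sum_f\chi(y^\top f)X_f$ with all $X_f\ge0$. By \eqref{eq:q} and Parseval's identity,
\[
\E\beta\ge\E_yq(X(y))=\sum_fq(X_f).
\]
For $O\ge0$ the form $B\mapsto\tau[OBOB^*]$ is positive semidefinite. Applying \eqref{eq:q} to this form,
\[
q(O)\ge\E_{y'}\tau[OX(y')OX(y')^*]=\sum_{f'}\tau[OX_{f'}OX_{f'}].
\]
All terms on the right are nonnegative. Taking $O=X_f$ and keeping $f'=f$ gives $\E\beta\ge\sum_f\tau(X_f^4)$. On the other hand, H\"older's inequality and $\sum_f\tau(\Lambda_f)=1$ give
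\[
\E_y\|g(y)\|_2^2=\E_y\tau[Z(y)^*X(y)]=\sum_f\tau(\Lambda_f^\top X_f)\le\Big(\sum_f\tau(X_f^4)\Big)^{1/4}.
\]
Now apply Lemma~\ref{lem:g}.
\end{proof}

\subsection{Extracting bilinear forms}
\begin{lemma}\label{lem:forms}
There are linear maps $\Pi_j:Y\to Y$, one for each group, with $\rk\sum_j\Pi_j=O(\epsilon N)$, such that for all subspaces $Y',Y''\subseteq Y$,
\begin{equation}\label{eq:corr}
\E_{y\in Y',\,y'\in Y''}\ \beta_j(y,y')\chi(-y'^\top\Pi_jy)\gtrsim1 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:pd} and Lemma~\ref{lem:comm},
\[
\eta:=\E_y\sum_{(c_j):\,\sum_jc_j=0}\ \prod_j\mu_j(y,c_j)\gtrsim1 .
\]
Put $\theta=\eta/(2K)$. Each $c_j$ is determined by the others, so for a given $j$ the terms with $\mu_j(y,c_j)<\theta$ contribute at most $\theta$. The inner sum is at most $1$. Hence there is a set $\mathcal Y\subseteq Y$ of density at least $\eta/2$, with vectors $c_j(y)$ such that
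\[
\sum_jc_j(y)=0,\qquad\mu_j(y,c_j(y))\ge\theta\qquad(y\in\mathcal Y).
\]

We claim that $c_j$ is affine on a subset of $\mathcal Y$ of density $\gtrsim1$ in $Y$. Let $\mathcal A\subseteq Y\times Y$ be the graph of $c_j$, and let $e(\mathcal A)$ count its solutions of $x_1+x_2=x_3+x_4$. Fourier inversion in \eqref{eq:pd} gives the self-duality relation
\[
\mu_j(y,c)=\sum_{y',c'}\frac{\mu_j(y',c')}{|Y|}\,\chi(-y'^\top c-y^\top c').
\]
The coefficients have sum at most $1$, and each is at most $1/|Y|$. Sum over $(y,c)\in\mathcal A$ and use H\"older's inequality:
\[
\theta|\mathcal A|\le\Big(\frac1{|Y|}\sum_{y',c'}\Big|\sum_{(y,c)\in\mathcal A}\chi(y'^\top c+y^\top c')\Big|^4\Big)^{1/4}=\big(|Y|\,e(\mathcal A)\big)^{1/4}.
\]
Thus $e(\mathcal A)\gtrsim|\mathcal A|^3$. By Lemma~\ref{lem:pfr}, a coset of a subspace $\mathcal H$ with $|\mathcal H|\le|Y|$ contains $\gtrsim|Y|$ points of $\mathcal A$. These points have distinct first coordinates, so $|\mathcal H\cap(\{0\}\times Y)|\lesssim1$. The coset is therefore covered by $\lesssim1$ graphs of affine maps $Y\to Y$. One of these graphs proves the claim.

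Apply the claim to the groups in turn, shrinking $\mathcal Y$ each time. We end with $c_j(y)=\Pi_jy+e_j$ for all $j$ on a set of density $\gtrsim1$. The map $\sum_j\Pi_j$ is constant on that set, so its rank is $O(\epsilon N)$.

Put $\tilde\beta_j(y,y')=\beta_j(y,y')\chi(-y'^\top\Pi_jy)$. It still has nonnegative Fourier coefficients in each variable. In particular $\E_y\tilde\beta_j(y,y')\ge0$, so
\[
\E\tilde\beta_j\ge\E_{y,y'}\tilde\beta_j(y,y')\chi(-y'^\top e_j)=\E_y\mu_j(y,\Pi_jy+e_j)\gtrsim1 .
\]
For a function with nonnegative Fourier coefficients, the average over a subspace is at least the average over the whole space. Using this in each variable gives \eqref{eq:corr}.
\end{proof}

\subsection{The ranks of the forms}
Let $\rk\Pi(Y',Y'')$ denote the rank of the form $y'^\top\Pi y$ on $y\in Y'$, $y'\in Y''$. Put $Y_j=\ker V_j^\top\subseteq Y$.

\begin{lemma}\label{lem:ranks}
For every group $j$:
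\begin{enumerate}
\item[(a)] $\rk\Pi_j(Y_j,Y)$ and $\rk\Pi_j(Y,Y_j)$ are $O(\epsilon N)$;
\item[(b)] $\rk\Pi_j\ge2m_jN-2\log\delta_j-O(\epsilon N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $y\in Y_j$ we have $\beta_j(y,y')=\beta_j(0,y')$. So the average in \eqref{eq:corr} over $Y_j\times Y$ is at most the fraction of $y'$ with $y'^\top\Pi_jY_j=0$. That fraction is $p^{-\rk\Pi_j(Y_j,Y)}$. The other bound is symmetric.

(b) Write $q=q_{j,0}$ and drop the index $j$ where possible. The operator $\hat M(y)$ depends only on $u=V_j^\top y$; call it $\hat M_u$. As $y$ ranges over $\ker\Pi_j$, the vector $u$ is uniform on a subspace of dimension at least $m_jN-\rk\Pi_j$. So \eqref{eq:corr} for $\ker\Pi_j\times Y$, followed by Parseval's identity, gives
\begin{equation}\label{eq:bessel}
p^{m_jN-\rk\Pi_j}\lesssim\sum_uq(\hat M_u)=|\cW|\sum_wq(M(w)).
\end{equation}
By \eqref{eq:choi} and \eqref{eq:sub}, $\tau_QM(w)\le I/|\cW|$. For $B$ on $Q$, the operator Cauchy--Schwarz inequality gives
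\[
\tau_Q(B^*M(w))\,\tau_Q(M(w)B)\le\|\tau_QM(w)\|\,\tau_Q(B^*M(w)B).
\]
Hence $\sum_w\|\tau_Q(B^*M(w))\|_2^2\le\|B\|_2^2/|\cW|$. By \eqref{eq:q}, the right side of \eqref{eq:bessel} is at most $\sum_lq(B_l)$. Finally, $\sum_lB_l^*XB_l=\delta^2\tau_QX$ for any orthonormal basis, so
\[
\sum_lq(B_l)=\delta^2\sum_w\tau[(\tau_QM(w))^2]\le\delta^2/|\cW|. \qedhere
\]
\end{proof}

So far $S$ has been treated as a single transmitter. The next lemma uses the fact that Alice$_a$ and Alice$_b$ encode separately. It is proved in Appendix~\ref{app:cross}.

\begin{lemma}\label{lem:cross}
Both $\rk\Pi_S(Y_a,Y_b)$ and $\rk\Pi_S(Y_b,Y_a)$ are at most $tN+O(\epsilon N)$.
\end{lemma}

\subsection{Proof of (i)$\Rightarrow$(iii)}
Let $\epsilon\to0$, choosing a scheme and a block size $N$ for each $\epsilon$. By Lemma~\ref{lem:ranks}(a), $\Pi_j\approx V_jP_jV_j^\top$ for some $P_j$. For $k\in T$, Lemma~\ref{lem:ranks}(b) lets us take $P_k$ invertible. By Lemma~\ref{lem:forms},
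\[
\Pi:=\sum_{k\in T}V_kP_kV_k^\top\approx-\Pi_S\approx-V_SP_SV_S^\top .
\]
Choose a projection $\pi$ of $\F_p^m$ onto $U_S$ that maps $U_T$ into $U_S\cap U_T$. Then $\Pi\approx\pi\Pi\pi^\top=\bar VX\bar V^\top$ for some $X$ of order $\bar mN$. Lemma~\ref{lem:ranks}(b) for $S$ gives $\rk X\ge(m_S-t)N-o(N)$. So we may take $X$ invertible. Put $\Omega=X^{-1}$.

Since $V_S$ has full column rank, $V_b^\top$ maps $Y_a$ onto $\F_p^{m_bN}$, and likewise with $a,b$ exchanged. So Lemma~\ref{lem:cross} gives $\rk(G_aXG_b^\top)\le tN+o(N)$. By (F3),
\[
\rk(G_aXG_b^\top)=(m_a+m_b-\bar m)N+\rk(E_b^\top\Omega E_a)=tN+\rk(E_b^\top\Omega E_a).
\]
Hence $E_b^\top\Omega E_a\approx0$. In the same way $E_a^\top\Omega E_b\approx0$. \qed

\section{Proof of Theorem \ref{thm:corner}: Achievability}\label{sec:ach}
Assume (iii). Split $\F_p^{\bar m}=\ker G_b\oplus\F_p^t\oplus\ker G_a$. After fixed changes of basis, $G_a$ keeps the first two components and $G_b$ keeps the last two. In this splitting $\Omega_{13}\approx0$ and $\Omega_{31}\approx0$. For any $D$, the matrices
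\[
\omega_a=\begin{bmatrix}\Omega_{11}&\Omega_{12}\\\Omega_{21}&D\end{bmatrix},\qquad
\omega_b=\begin{bmatrix}\Omega_{22}-D&\Omega_{23}\\\Omega_{32}&\Omega_{33}\end{bmatrix}
\]
satisfy $\Omega\approx G^\top\omega G$, where $G=\left[\begin{smallmatrix}G_a\\G_b\end{smallmatrix}\right]$ and $\omega=\diag(\omega_a,\omega_b)$.

Since $\Omega$ is invertible, the first block row and column of $\omega_a$ have rank deficiency $o(N)$. So do the last block row and column of $\omega_b$. By (F1) and (F2), some $D$ gives both matrices corank $o(N)$. Perturb them to be invertible, and put $P_a=-\omega_a^{-1}$ and $P_b=-\omega_b^{-1}$. Then
\[
\sum_{k\in[K]}V_kP_kV_k^\top\approx V_S\,(G\Omega^{-1}G^\top-\omega^{-1})\,V_S^\top .
\]
Comparing the two Schur complements of $\left[\begin{smallmatrix}\omega^{-1}&G\\G^\top&\Omega\end{smallmatrix}\right]$ gives
\[
\rk(\omega^{-1}-G\Omega^{-1}G^\top)=(m_S-\bar m)N+\rk(\Omega-G^\top\omega G)=tN+o(N).
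\]
This is (ii). Given (ii), apply Lemma~\ref{lem:box} with $c=tN+o(N)$, and let Alice$_a$ send the extra qudits. The cost tuples converge to $\Delta^\circ$, which is (i). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:undec}
A \emph{rank test} consists of integers $s,z$ and pairs $(L_i,R_i)$, $0\le i<q$, of matrices over $\F_p$ with $s$ rows and full column rank. For $A$ of order $sN$ put
\[
\phi(A)=\sum_i\rk(L_i^\top AR_i).
\]
A sequence of matrices $A$ \emph{passes} the test if they are invertible and $\phi(A)\le zN+o(N)$. We turn words into rank tests, and rank tests into LC-QMAC instances.

\subsection{From words to rank tests}
\begin{lemma}\label{lem:word}
From a word $\sw$ in the generators of $\mathcal G$ one can compute a rank test with the following properties. If $\sw\neq1$ in $\mathcal G$, a sequence of symmetric matrices passes it. If $\sw=1$, no sequence passes it.
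\end{lemma}
\begin{proof}
\emph{A system of equations.} Take a finite presentation whose generating set is closed under inverses, with each $xx^{-1}$ among the relators. Assign an unknown invertible $N\times N$ matrix to each generator. Add three more invertible unknowns $u,v,g_*$. Require every relator to equal $I$, and require
\begin{equation}\label{eq:star}
g_*=(\sw-I)+u(\sw-I)v .
\end{equation}
Introduce an unknown for each partial product, and duplicate unknowns where necessary. We obtain a system in invertible unknowns $g_0=I,g_1,\dots,g_\ell$. It consists of $z$ product equations $g_ig_j=g_k$ with $0,i,j,k$ distinct, and of linear equations $\sum_ic_ig_i=0$ with $c\ne0$. An \emph{approximate solution} is a sequence that satisfies all of them up to $\approx$.

If $\sw=1$, then $\sw$ reduces to the empty word by finitely many insertions and deletions of relators. An approximate solution would have $\sw\approx I$, and so $g_*\approx0$. This is impossible for invertible $g_*$.

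Suppose $\sw\ne1$. Take F{\o}lner sets $\mathcal F$ and put $N=|\mathcal F|$. Extend left multiplication by each generator to a permutation of $\mathcal F$. Any fixed word then acts as left multiplication on all but $o(N)$ points. So the relators are $\approx I$, and $\sw$ has $o(N)$ fixed points. It has at most $N/2+o(N)$ cycles, so $\rho=\rk(\sw-I)\ge N/2-o(N)$. Write $\sw-I=\alpha\diag(I_\rho,0)\alpha'$ with $\alpha,\alpha'$ invertible, and pick $\zeta\in\F_{p^2}\setminus\{0,-1\}$. There are invertible $u,v$ with $u(\sw-I)v=\alpha\diag(0,\zeta I_\rho)\alpha'$. The right side of \eqref{eq:star} then has rank $\min(N,2\rho)$, so it is $\approx$ an invertible matrix. By (F1), there is an approximate solution over $\F_p$.

\emph{The rank test.} Put $s=2(\ell+1)$ and write $A=\left[\begin{smallmatrix}A^{++}&A^{+-}\\A^{-+}&A^{--}\end{smallmatrix}\right]$, each part having $(\ell+1)\times(\ell+1)$ blocks. Let $e_0,\dots,e_\ell$ be the unit vectors, and $\mathbf 1$ their sum. The test sums the ranks of the following matrices:
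\begin{enumerate}
\item $A^{++}$ and every off-diagonal block of $A^{+-}$, each repeated $2z+1$ times;
\item $c^\top A^{+-}\mathbf 1$, for each linear equation;
\item $[e_0+e_j,\ e_i+e_k]^\top A^{+-}[e_0+e_i,\ e_j+e_k]$, for each product equation.
\end{enumerate}
Suppose $A^{+-}=\diag(x_0,\dots,x_\ell)$ with invertible $x_i$, and put $g_i=x_0^{-1}x_i$. A matrix of type 2 then has rank $\rk\sum c_ig_i$. A matrix of type 3 is $\left[\begin{smallmatrix}x_0&x_j\\x_i&x_k\end{smallmatrix}\right]$, of rank $N+\rk(g_k-g_ig_j)$. So an approximate solution gives a passing symmetric sequence: take $A^{+-}=(A^{-+})^\top=\diag(g_i)$ and $A^{++}=A^{--}=0$.

Conversely, let a sequence $A$ pass. Let $\eta$ be the sum of the ranks of type 1, counted without repetition. The matrix $[A^{++}\ A^{+-}]$ has full row rank, so the block diagonal part of $A^{+-}$ has corank at most $\eta$. Hence $A^{+-}$ is within rank $2\eta$ of some $\diag(x_i)$ with all $x_i$ invertible. With $g_i=x_0^{-1}x_i$, we get
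\[
\phi(A)\ge(2z+1)\eta+\sum_{\text{type 2}}\rk(c^\top A^{+-}\mathbf 1)+\sum_{\text{type 3}}\big(N+\rk(g_k-g_ig_j)-2\eta\big).
\]
Since $\phi(A)\le zN+o(N)$, the number $\eta$ and all ranks in the two sums are $o(N)$. So $(g_i)$ is an approximate solution, and $\sw\ne1$.
\end{proof}

\subsection{From rank tests to five transmitters}
Let $\theta_0=-I_2$ if $p$ is odd, and $\theta_0=\left[\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right]$ if $p=2$. In both cases $\theta_0$ is symmetric, $\theta_0^{p^2}=\theta_0$, and $\theta_0$ and $\theta_0-I$ are invertible.

Given a rank test, work in $\mathcal V=\F_p^{2q}\otimes\F_p^s\otimes\F_p^2$. Let $\Sigma$ be the shift on the first factor: $e_i\mapsto e_{i+1}$ for $0\le i<2q-1$, and $e_{2q-1}\mapsto0$. Put
\[
\Theta=\Sigma+I\otimes I\otimes\theta_0,\qquad
E_4^0=[\,e_i\otimes L_i\otimes I_2\,]_{i<q},\qquad
E_5^0=[\,e_{2q-1-i}\otimes R_i\otimes I_2\,]_{i<q}.
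\]
Then $\Theta$ and $\Theta-I$ are invertible, and $[E_4^0\ E_5^0]$ has full column rank. For $k=4,5$, let $G_k^0$ have full row rank and kernel $\operatorname{im}E_k^0$. Consider the function \eqref{eq:F} with $u_1,u_2,u_3\in\mathcal V$ and $v_k\in\F_p^{2z}$.

All $V_k$ have full column rank, and the pair $a=4$, $b=5$ is admissible. The space $U_S\cap U_T$ consists of the vectors $(0,G_4^0x,G_5^0x,x',x')$. We use $(x,x')$ as its coordinates. Then $G_k=\diag(G_k^0,I)$ and $E_k=\left[\begin{smallmatrix}E_k^0\\0\end{smallmatrix}\right]$ for $k=4,5$.

\begin{lemma}\label{lem:embed}
If this instance satisfies (iii), then some sequence passes the rank test. If a sequence of symmetric matrices passes the test, then the instance satisfies (iii).
\end{lemma}
\begin{proof}
For $k=1,2$ write $P_k=\left[\begin{smallmatrix}P_k'&B_k\\C_k&D_k\end{smallmatrix}\right]$ according to $(u_k,v_k)$. As coordinates on $U_T$ use the first component of $F$, followed by $(x,x')$. The first condition in (iii) then reads
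\begin{equation}\label{eq:blocks}
\begin{bmatrix}P_1'+P_2'+P_3&P_2'+P_3\Theta^\top&B_1+B_2\\P_2'+\Theta P_3&P_2'+\Theta P_3\Theta^\top&B_2\\C_1+C_2&C_2&D_1+D_2\end{bmatrix}\approx\begin{bmatrix}0&0\\0&\Omega^{-1}\end{bmatrix}.
\end{equation}

Assume (iii). The first block row and column give $P_2'\approx-\Theta P_3$ and $\Theta P_3\approx P_3\Theta^\top$. So the central block is $\approx H^{-1}$, where $H=(\Theta(\Theta-I)P_3)^{-1}$, and $H\Theta\approx\Theta^\top H$. Split $\Omega$ according to $(x,x')$. From $\Omega^{-1}\Omega=I$ we get $\Omega_{11}\approx H-HB_2\Omega_{21}$. The matrix $\Omega_{21}$ has $2zN$ rows, and $E_4^{0\top}\Omega_{11}E_5^0\approx0$. Therefore
\begin{equation}\label{eq:H}
\rk(E_4^{0\top}HE_5^0)\le2zN+o(N).
\end{equation}
If $p^{2e}\ge2q$, then $\Sigma=\Theta-\Theta^{p^{2e}}$. Hence $H\Sigma\approx\Sigma^\top H$. Index the blocks of $H$ by the first tensor factor. Then $H_{i,j+1}\approx H_{i+1,j}$, where a block with an index $2q$ means zero. It follows that
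\[
H_{ij}\approx0\quad(i+j\ge2q),\qquad H_{ij}\approx A\quad(i+j=2q-1)
\]
for a single matrix $A$ of order $s\cdot2N$. The last block row of the invertible matrix $H$ is $\approx[A,0,\dots,0]$, so we may take $A$ invertible. Up to $\approx$, the matrix in \eqref{eq:H} is block triangular with diagonal blocks $L_i^\top AR_i$, at block size $2N$. Its rank is at least $\phi(A)-o(N)$. So $A$ passes the test.

Conversely, let a symmetric sequence $A$ pass. Let $H$ have the blocks $H_{i,2q-1-i}=A\otimes I_2$, and zeros elsewhere. Then $H$ is invertible and symmetric, and $H\Theta=\Theta^\top H$. The matrix $E_4^{0\top}HE_5^0$ has rank $2\phi(A)\le2zN+o(N)$, and so does its transpose $E_5^{0\top}HE_4^0$. Let $B$ have $2zN$ columns and $C$ have $2zN$ rows. Since $[E_4^0\ E_5^0]$ has full column rank, the four matrices $E_k^{0\top}B$ and $CE_k^0$ can be prescribed freely. Choose them so that
\[
E_4^{0\top}(H+BC)E_5^0\approx0,\qquad E_5^{0\top}(H+BC)E_4^0\approx0,
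\]
and put $\Omega=\left[\begin{smallmatrix}H+BC&B\\C&I\end{smallmatrix}\right]$. This matrix is invertible, it satisfies the last two conditions in (iii), and the upper left block of $\Omega^{-1}$ is $H^{-1}$. Define the invertible matrices
\[
P_3=(\Theta(\Theta-I))^{-1}H^{-1},\qquad P_2'=-\Theta P_3,\qquad P_1'=(\Theta-I)P_3 .
\]
Read $B_2$, $C_2$ and $D_1+D_2$ from $\Omega^{-1}$, and put $B_1=-B_2$, $C_1=-C_2$. Then \eqref{eq:blocks} holds with equality. By (F1) and (F2), $D_1$ can be chosen so that $P_1$ and $P_2$ are both invertible.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and its corollaries}
Lemmas~\ref{lem:word} and \ref{lem:embed} compute from $\sw$ an instance of the form \eqref{eq:F}, with entries in $\F_p$. By Theorem~\ref{thm:corner},
\begin{equation}\label{eq:iff}
\Delta^\circ\in\Dopt\iff\sw\ne1\text{ in }\mathcal G .
\end{equation}
For $K>5$, add transmitters with $m_k=0$; this does not change (iii). Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:kh}. \qed

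For Corollary~\ref{cor:weight}, relabel the transmitters so that $\lambda_a$ is the smallest weight. By \eqref{eq:outer}, every $\Delta\in\Dopt$ satisfies
\[
\sum_k\lambda_k\Delta_k=\lambda_a\Delta_{[5]}+\sum_{k\ne a}(\lambda_k-\lambda_a)\Delta_k\ge\sum_k\lambda_k\Delta_k^\circ,
\]
with equality only at $\Delta=\Delta^\circ$. The minimum over the closed set $\Dopt$ is attained. So it equals the right side exactly when $\sw\neq1$. \qed

For Corollary~\ref{cor:closure}, fix the batch size and all dimensions. The existence of a correct scheme is then a first-order statement about real numbers, which is decidable \cite{Tarski}. So the words for which some scheme has cost tuple $\Delta^\circ$ form a recursively enumerable set. By \eqref{eq:iff} it contains only nontrivial words. The trivial words are also recursively enumerable. Since the word problem is undecidable, some nontrivial word lies outside the first set. \qed

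\section{Conclusion}
Entanglement among five transmitters turns a problem with a trivial classical solution into an undecidable one. This holds even though $N$-sum boxes are optimal at the cost tuples in question: the difficulty lies in deciding whether suitable precoders exist.

Several questions remain. The only number of transmitters for which a complete description of $\Dopt$ is neither known nor ruled out is now $K=4$. The classification of quadruples of subspaces \cite{GP} gives some reason to hope for one. Corollary~\ref{cor:weight} allows weights arbitrarily close to equal, but it does not cover the unweighted total cost. Our converse uses the zero-error requirement of \cite{YJ} through \eqref{eq:orth}, and we have not extended it to vanishing error. Finally, Theorem~\ref{thm:main} concerns exact membership, and leaves open whether $\Dopt$ can be approximated algorithmically.

\appendix
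\section{Proof of Lemma \ref{lem:cross}}\label{app:cross}
We bound $\rho=\rk\Pi_S(Y_a,Y_b)$. The other bound follows from the same argument applied to $-\Pi_S^\top$, since $\beta_S(y,y')=\beta_S(y',-y)$. Write $\Pi=\Pi_S$ and $\Xi=\Xi_S$.

The truncation in Lemma~\ref{lem:meas} destroyed the product structure of the two encoders. We restore enough of it by passing to dominating families, and then count dimensions.

\subsection{A replacement principle}
Consider families $\sM=(\sM(w))_{w\in\cW_b}$ and $\sN=(\sN(w))_{w\in\cW_a}$ of positive semidefinite operators on $Q_SA_S'$. As in \eqref{eq:beta}, they share $Q_S$ but use different copies of $A_S'$. Put $\hat\sM(y)=\sum_w\chi(y^\top V_bw)\sM(w)$ and $\hat\sN(y')=\sum_w\chi(y'^\top V_aw)\sN(w)$. Define
\[
\Phi(\sM_1,\sM_2;\sN_1,\sN_2)=\E_{y\in Y_a,\,y'\in Y_b}\ \chi(-y'^\top\Pi y)\,\tau\big[\hat\sM_1(y)^*\hat\sN_1(y')\hat\sM_2(y)\hat\sN_2(y')^*\big],
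\]
and $\Phi(\sM;\sN)=\Phi(\sM,\sM;\sN,\sN)$. Let $\sM^0$ and $\sN^0$ be the two marginals of $M_S(w_a,w_b)$. They are sub-POVMs, and \eqref{eq:corr} says that $\Phi(\sM^0;\sN^0)\gtrsim1$.

Averaging first over $y'$, or first over $y$, gives two formulas:
\begin{align}
\Phi&=\E_y\sum_{(w,w')\in\mathcal I_y}\tau[\hat\sM_1(y)^*\sN_1(w)\hat\sM_2(y)\sN_2(w')]\label{eq:first}\\
&=\E_{y'}\sum_{(w,w')\in\mathcal I'_{y'}}\tau[\sM_1(w)\hat\sN_1(y')\sM_2(w')\hat\sN_2(y')^*].\label{eq:second}
\end{align}
Here $\mathcal I_y$ consists of the pairs with $V_a(w-w')-\Pi y\in Y_b^\perp$, and $\mathcal I'_{y'}$ of the pairs with $V_b(w'-w)-\Pi^\top y'\in Y_a^\perp$.

\begin{lemma}\label{lem:replace}
Let $\sM,\sN$ be sub-POVMs, and let $\sG,\sR$ be positive semidefinite families with $\sum_w\tau\sR(w)\le\Phi(\sM;\sN)/2$. If $\sN\le\sG+\sR$ termwise, then $\Phi(\sM;\sG)\ge\Phi(\sM;\sN)/4$. If instead $\sM\le\sG+\sR$ termwise, then $\Phi(\sG;\sN)\ge\Phi(\sM;\sN)/4$.
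\end{lemma}
\begin{proof}
By \eqref{eq:first}, $\Phi(\sM,\sM;\cdot\,,\sN)$ is monotone, and its value at $\sR$ is at most $\sum_w\tau\sR(w)$. So $\Phi(\sM,\sM;\sG,\sN)\ge\Phi(\sM;\sN)/2$. By \eqref{eq:second}, $\Phi(\sM,\sM;\cdot\,,\cdot)$ is a positive semidefinite Hermitian form. Cauchy--Schwarz gives the first claim. For the second, exchange the roles of the two formulas.
\end{proof}

We also use the inequality $X\le2\Upsilon X\Upsilon+2\Upsilon^\perp X\Upsilon^\perp$, valid for $X\ge0$ and any projector $\Upsilon$.

\subsection{Dominating the two marginals}
For $k\in\{a,b\}$ put $\bar C_k=\E_wC_k(w)$, and write $\langle X\rangle=\tau_{Q_k}\tr_{A_k}(\sigma_kX)$. By \eqref{eq:orth}, $C_k(w)\sigma_kC_k(w')=0$ for $w\ne w'$. With \eqref{eq:choi} this gives $\langle\bar C_k^2\rangle\le\delta_k^2/|\cW_k|$. Thus
\begin{equation}\label{eq:L2}
\langle\bar C_b^2\rangle\lesssim1,\qquad\langle\bar C_a^2\rangle\lesssim p^{tN}.
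\end{equation}
For $0<\nu<1$, let $\Upsilon$ project onto the eigenvalues of $\bar C_b$ that are at most $1/\nu$. Put $C_b^\nu(w)=\Upsilon C_b(w)\Upsilon$. Then $\E_wC_b^\nu(w)\le I/\nu$ and $\Upsilon^\perp\bar C_b\Upsilon^\perp\le\nu\bar C_b^2$. Since $C_S=C_a\otimes C_b$, inequality \eqref{eq:sub} gives
\begin{equation}\label{eq:dom}
M_S(w_a,w_b)\le\frac{2}{|\cW_S|}\,\Xi\big(C_a(w_a)\otimes C_b^\nu(w_b)\big)\Xi+\sR_\nu(w_a,w_b),
\end{equation}
where $\sR_\nu$ is the analogous term with $\Upsilon^\perp$. By \eqref{eq:flat}, \eqref{eq:L2} and $\tau_{Q_a}\bar C_a=I$, we have $\sum\tau\sR_\nu\lesssim\nu$. The implied exponent does not depend on $\nu$.

\emph{First replacement.} Put $\sN^1(w)=\Xi C_a(w)\Xi/|\cW_a|$. It acts trivially on $Q_b$, and $\sum_w\tau\sN^1(w)=1$. Summing \eqref{eq:dom} over $w_b$ gives $\sN^0\le(2/\nu)\sN^1+\sR$ with $\sum\tau\sR\lesssim\nu$. Let $\Upsilon_1$ project onto the eigenvalues of $\sum_w\sN^1(w)$ that are at most $1/\nu$. Then $\tau(\Upsilon_1^\perp)\le\nu$, and $\sN=\nu\Upsilon_1\sN^1\Upsilon_1$ is a sub-POVM acting trivially on $Q_b$. Moreover,
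\[
\sN^0\le4\nu^{-2}\sN+\big(2\Upsilon_1\sR\Upsilon_1+2\Upsilon_1^\perp\sN^0\Upsilon_1^\perp\big).
\]
The bracket has total trace $\lesssim\nu$, because $\sum_w\sN^0(w)\le I$. Take $\nu=\kappa^{-C}$ with $C$ large. Lemma~\ref{lem:replace} gives $\Phi(\sM^0;\sN)\gtrsim1$.

\emph{Second replacement.} Use \eqref{eq:dom} again, with $\nu=\kappa^{-C'}$ for a still larger constant $C'$, and sum over $w_a$. Lemma~\ref{lem:replace} gives
\begin{equation}\label{eq:lower}
\Phi(\sG;\sN)\gtrsim1,\qquad\sG(w)=\frac2{|\cW_b|}\,\Xi\big(\bar C_a\otimes C_b^\nu(w)\big)\Xi .
\end{equation}
Here $\hat\sG(y)=\Xi(\bar C_a\otimes X_y)\Xi$ for an operator $X_y$ on $Q_bA_b$ with $\|X_y\|\le2/\nu\lesssim1$.

\subsection{The dimension count}
The set $\mathcal I_y$ depends only on the class $c$ of $\Pi y$ modulo $Y_b^\perp$. For uniform $y\in Y_a$, this class is uniform over $p^\rho$ values. Different classes give disjoint sets $\mathcal I_c$. For operators $O$ on $Q_a$, define
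\[
q_c(O)=\sum_{(w,w')\in\mathcal I_c}\tau[O^*\sN(w)O\sN(w')].
\]
Since $\sN$ is a sub-POVM, $\sum_cq_c(O)\le\|O\|_2^2$. Since $\sN$ acts trivially on $Q_b$, formula \eqref{eq:first} reads $\Phi(\sG;\sN)=\E_yq_{c(y)}(\hat\sG(y))$.

Write $\bar C_a\sigma_a^{1/2}=\sum_iO_i\otimes K_i$, where the $K_i$ are orthonormal for the unnormalized trace on $A_a$. Then $\sum_i\|O_i\|_2^2=\langle\bar C_a^2\rangle$. For $B$ on $Q_a$, put $K_B=\tau_{Q_a}(B^*\bar C_a)$. By \eqref{eq:flat},
\[
\|\tau_{Q_a}(B^*\hat\sG(y))\|_2^2=\|\Xi(K_B\otimes X_y)\Xi\|_2^2\lesssim\tr(\sigma_aK_B^*K_B)=\sum_i|\tau(B^*O_i)|^2 .
\]
So \eqref{eq:q} gives $q_c(\hat\sG(y))\lesssim\sum_iq_c(O_i)$, a bound that depends on $y$ only through $c$. Combining this with \eqref{eq:lower} and \eqref{eq:L2},
\[
1\lesssim\Phi(\sG;\sN)\lesssim p^{-\rho}\sum_i\sum_cq_c(O_i)\le p^{-\rho}\langle\bar C_a^2\rangle\lesssim p^{tN-\rho}.
\]
Hence $\rho\le tN+O(\epsilon N)$. \qed

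\end{document}
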